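\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathscr V}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathbb L}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Note on sifted colimits in $\infty$-categories\\ with finite limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an ordinary category with pullbacks, sifted colimits can be built from
filtered colimits and reflexive coequalizers. We show that the analogue for
$\infty$-categories is false: even in the presence of all finite limits,
filtered colimits and geometric realizations guarantee neither the existence
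nor the preservation of sifted colimits. They do guarantee both for
$n$-categories with $n$ finite, and in the presence of countable limits.
\end{abstract}

\section{Background}

Sifted colimits are those which commute with finite products, and so are the
colimits which can be computed in algebraic categories without regard to the
operations. In practice one checks only two kinds: filtered colimits and
reflexive coequalizers or, in higher category theory, filtered colimits and
geometric realizations. This is justified when there are finite coproducts:
see \cite{AR,Joyal,LR,ARV} for categories and \cite[Section~5.5.8]{HTT} for
$\infty$-categories. Some hypothesis is needed, as was shown by Ad\'amek,
Rosick\'y, and Vitale \cite{ARV}; a further pathology of the general case was
recently found by Kawase \cite{Kawase}.

For ordinary categories, limits will serve in place of coproducts. The case of
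complete categories is in \cite{ARV-exact}, and the best result is due to Chen
\cite{Chen}: a category with pullbacks, filtered colimits, and reflexive
coequalizers has all sifted colimits, and a functor out of it preserves them as
soon as it preserves the two special kinds. As far as we know, it has remained
open whether the same holds for $\infty$-categories. The counterexamples of
\cite{ARV} do not help, since by Chen's theorem they depend on the absence of
pullbacks.

Here we settle the question in the negative (Theorem~\ref{thm:main}). We
construct an $\infty$-category with finite limits and sifted colimits, and a
functor from it to spectra which preserves finite limits, filtered colimits,
and geometric realizations, but not sifted colimits. The kernel of this functor
is a counterexample to the existence statement. The offending sifted colimit is
obtained in a way that resembles the device used by Lack \cite{Lack} to
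construct free monoids, which we recall in Section~\ref{sect:lack}. In
Section~\ref{sect:positive} we show that both statements become true if either
``$\infty$-category'' is replaced by ``$n$-category'' or ``finite limits'' by
``countable limits''.

\subsection*{Notation}

Our reference for $\infty$-categories is \cite{HTT}; they are assumed locally
small. An $n$-category is one with $(n-1)$-truncated mapping spaces. A
\emph{realization} $|G_\bullet|$ is a colimit over $\Delta\op$. A small
$\infty$-category is \emph{sifted} if it is non-empty and, for all objects $A$
and $B$, the $\infty$-category of cospans $A\to W\leftarrow B$ is weakly
contractible. We write $\PP(\C)$ for the presheaves of spaces on a small $\C$,
identify objects with representables, and use $\sqcup$ for the coproduct of
presheaves. A presheaf $F$ is called sifted if $\C_{/F}$ is so; these are the
sifted colimits of representables.

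If $\C$ has finite coproducts, $\PP_\Sigma(\C)$ consists of the presheaves
sending them to products. It is the free completion of $\C$ under sifted
colimits, and each of its objects is a realization of filtered colimits of
representables \cite[5.5.8.14--15]{HTT}. If $\C$ is an ordinary category, it is
presented by Quillen's model category of product-preserving functors from
$\C\op$ to simplicial sets \cite[5.5.9.1--3]{HTT}.

All vector spaces are over the two-element field $k$. A functor defined on
pointed sets is applied to pointed spaces by applying it levelwise to pointed
simplicial sets. For a finitary functor, this is the extension from finite
pointed sets which preserves sifted colimits.

\section{The approach of Lack}\label{sect:lack}

The problem in \cite{Lack} is that certain coequalizers need not be preserved
by a tensor product. The remedy is to pass from a pair $A\rightrightarrows B$
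to the reflexive pair $A+B\rightrightarrows B$. A functor which preserves sums
cannot tell the difference. But the new colimit is preserved by many functors,
such as tensor powers, which do not preserve sums. In terms of presheaves, one
makes a presheaf sifted by inverting the maps $A\sqcup B\to A+B$, and this does
not alter its pairing with any sum-preserving functor.

Something of this survives when there are no sums. For a presheaf $F$ on any
small $\C$, consider the map
\begin{equation}\tag{$*$}
\colim_{A\to W\leftarrow B}F(W)\longrightarrow F(A)\times F(B).
\end{equation}
Its fibre over $(a,b)$ is the classifying space of the $\infty$-category of
cospans from $a$ to $b$ in $\C_{/F}$. Thus a non-empty $F$ is sifted just when
all the maps $(*)$ are equivalences. If $\C$ has finite limits then the colimit
in $(*)$ is filtered, and we may regard the cospans as better and better
approximations to a sum $A+B$.

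We shall build a sifted presheaf using these approximations, starting from the
parallel pair $1,1:A\rightrightarrows A$, whose coequalizer in $\PP(\C)$ is
$S^1\times A$. There is now a choice of approximation at each step, and we use
finer ones for cells of higher dimension. A simplicial object has no such
freedom: one approximation to the square of a finite subcomplex serves in all
dimensions at once. The algebraic structure introduced below is designed to
detect the difference.

\section{The construction}

Define integers, for $w\ge0$, by
$$p_0=1,\qquad m_w=(w+1)p_w,\qquad n_w=2m_w,\qquad p_{w+1}=n_wp_w.$$
An \emph{algebra} $A$ consists of the following data, for each $w\ge 0$:
\begin{itemize}
\item a vector space $A_w$ and a function $\theta_w:A_w^{n_w}\to A_{w+1}$;
\item a chain of pointed sets $P_{w,w}\to P_{w,w+1}\to\cdots$ with a cocone of
pointed maps $P_{w,r}\to A_w\times A_w$;
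\item for each $r>w$, a pointed map $P_{w,r}^{n_w}\to P_{w+1,r}$ lying over
$\theta_w\times\theta_w$.
\end{itemize}
We write $x\sim_r y$ if $(x,y)$ is in the image of $P_{w,r}$, and say that
$v\in A_w^{n_w}$ is \emph{close} if $v_i\sim_w v_{m_w+i}$ for $1\le i\le m_w$.
The axioms are:
\begin{enumerate}[(a)]
\item $\theta_w(v)=0$ if $v_i=0$ for some $i$, or $v_i=v_{i+1}$ for some $i$;
\item $\theta_w(v)=0$ if $v$ is close.
\end{enumerate}
No linearity is required of $\theta_w$. The third piece of data ensures:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item if $r>w$ and $v_i\sim_r v'_i$ for all $i$, then
$\theta_w(v)\sim_r\theta_w(v')$.
\end{enumerate}

The axioms are equational, so the algebras form a many-sorted variety $\V$. Let
$\V_\infty$ be the result of applying $\PP_\Sigma$ to the finitely generated
free algebras; this is the $\infty$-category of simplicial algebras. Its limits,
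sifted colimits, and truncations are computed sortwise. For $Y\in\V_\infty$ we
regard $Y_w$ either as a pointed space or as a connective complex of vector
spaces. Let $\A\subset\V_\infty$ be the full subcategory of those $Y$ for which
$$\colim_r P_{w,r}(Y)\longrightarrow Y_w\times Y_w$$
is an equivalence for every $w$. It is closed under finite limits, sifted
colimits, and truncations.

Next we define the functor. For a pointed set $K$, let $\Theta_n(K)$ be
obtained from the smash power $K^{\wedge n}$ by collapsing the tuples with two
consecutive entries equal. By (a) there are natural pointed maps
$\theta_w:\Theta_{n_w}(A_w)\to A_{w+1}$, and these extend by sifted colimits to
all of $\V_\infty$. The circle $S^1=\Delta^1/\partial\Delta^1$ has in degree $q$
the base point and simplices $t_1,\dots,t_q$, where $t_i:[q]\to[1]$ jumps
between $i-1$ and $i$. Every face of $(t_1,\dots,t_n)$ in $\Theta_n(S^1)$ is
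the base point, so this simplex defines a map $\iota:S^n\to\Theta_n(S^1)$.
Sending a loop $x:S^1\to Y_w$ to $\theta_w\circ\Theta_{n_w}(x)\circ\iota$ gives
a natural map of pointed spaces
$$o_w:\Omega Y_w\longrightarrow\Omega^{n_w}Y_{w+1}.$$
These maps make the spaces $\Omega Y_w$ into a prespectrum, with $\Omega Y_w$
in position $d_w=\sum_{u<w}(n_u-1)$. We write
$$T(Y)=\colim_w\Sigma^{-d_w}\Sigma^\infty\Omega Y_w$$
for the associated spectrum. This step imitates the telescopic functors of
Bousfield and Kuhn \cite{Kuhn}. Since
$$\Omega^\infty\Sigma^iT(Y)\simeq\colim_{w\gg0}\Omega^{d_w-i+1}Y_w,$$
the functor $T$ preserves finite limits and filtered colimits, and vanishes on
truncated objects.

It remains to define the sifted diagram. Call an algebra \emph{relational} if
each $P_{w,r}\to A_w\times A_w$ is injective. It is then given by the $A_w$,
the $\theta_w$, and increasing relations $\sim_r$ containing $(0,0)$, subject
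to (a)--(c). It has \emph{height} at most $N$ if $A_w=0$ for $w>N$, and
$\sim_r$ is the total relation for $r\ge N$. Imposing these two conditions, and
changing nothing else, gives a reflection $\rho_N$ onto such algebras. Let
$\F_N$ be the category of relational algebras of height at most $N$ with each
$A_w$ finite, and let $\F$ be the union of the $\F_N$. This is a full
subcategory of $\A$, consisting of discrete objects. Our approximate sums are
$$A+_NB=\rho_N(A+B),$$
where $A+B$ is the coproduct of relational algebras. By
Lemma~\ref{lemma:coproducts} below, they lie in $\F$ if $A$ and $B$ do.

For $A,B\in\F$ and integers $0\le e\le N$ we have in $\PP(\F)$ the map
\begin{equation}\tag{$**$}
\bigl((A+_NB)\times\partial\Delta^e\bigr)
\sqcup_{(A\sqcup B)\times\partial\Delta^e}
\bigl((A\sqcup B)\times\Delta^e\bigr)\longrightarrow(A+_NB)\times\Delta^e.
\end{equation}
The restriction $e\le N$ is essential. Let $I\in\F_0$ be the algebra with
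$I_0=k$. By the small object argument there is a transfinite composite
$S^1\times I\to F$ of pushouts of the maps $(**)$, such that $F$ has the
extension property with respect to all of them.

\begin{theorem}\label{thm:main}
The $\infty$-category $\A$ has finite limits and sifted colimits, and the
functor $T$ from $\A$ to spectra preserves finite limits, filtered colimits,
and realizations. The diagram $\F_{/F}\to\A$ is sifted, and its colimit is not
preserved by $T$. The full subcategory $\K\subset\A$ on which $T$ vanishes has
finite limits, filtered colimits, and realizations, but does not have sifted
colimits.
\end{theorem}

\section{The proof}

We need two lemmas, whose proofs are postponed to Section~\ref{sect:lemmas}.
For a relational algebra $A$, let $U_w(A)$ be the free vector space on
$A_w^{n_w}$ modulo the tuples mentioned in (a) and (b), so that $\theta_w$
amounts to a linear map $U_w(A)\to A_{w+1}$. The relational algebras have a zero
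object. So a coproduct $B=\sum_\alpha A^\alpha$ has, for each set $J$ of
indices, an idempotent $e_J$ projecting onto $\sum_{\alpha\in J}A^\alpha$.

\begin{lemma}\label{lemma:coproducts}
Every finite family $(A^\alpha)$ of relational algebras has a coproduct $B$,
whose vector spaces are finite if those of the $A^\alpha$ are. Moreover:
\begin{enumerate}[(i)]
\item $B_0=\bigoplus_\alpha A^\alpha_0$, and the kernel and cokernel of
$U_w(B)\to B_{w+1}$ are the direct sums of those for the $A^\alpha$;
\item if $x\sim_r y$ in $B_w$, there is a set $J$ of at most $p_w$ indices such
that $x$ and $y$ are fixed by $e_J$, and are killed by $e_{J'}$ whenever
$J'\not\supseteq J$.
\end{enumerate}
\end{lemma}

For a functor $H$ from $\F$ to vector spaces, write $\LL H$ for its colimit over
$\F_{/F}$, formed in the derived $\infty$-category of $k$. Equivalently, $\LL H$
is the value at $F$ of the cocontinuous extension of $H$ to $\PP(\F)$. Say that
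a functor $H$ from $\F_N$ to vector spaces has \emph{degree} at most $p$ if its
value on any finite coproduct is spanned by the images of its values on the
subcoproducts with at most $p$ summands.

\begin{lemma}\label{lemma:bound}
If $H$ is a functor of degree at most $p$ on $\F_{w+1}$, then
$\pi_q\LL(H\rho_{w+1})=0$ for all $q>(w+1)p$.
\end{lemma}

\subsection{Siftedness of the diagram}

If $A\to W\leftarrow B$ is a cospan in $\F$, there is exactly one map of cospans
$A+_NB\to W$ for each $N$ with $W\in\F_N$. So the tower of the $A+_NB$ is
coinitial among cospans, and $(*)$ is the colimit of the maps
$F(A+_NB)\to F(A)\times F(B)$. By construction the $N$th of these has the
lifting property with respect to $\partial\Delta^e\to\Delta^e$ for all
$e\le N$. Their colimit is therefore an equivalence, and $F$ is sifted.

We write $X\in\A$ for the colimit of $\F_{/F}\to\A$.

\subsection{Preservation of realizations}

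Suppose first that $G_\bullet$ is a simplicial object of $\A$ with discrete
terms. We claim that $T|G_\bullet|=0$. Write $G_{\bullet,w}$ for the simplicial
vector space in sort $w$. A homotopy class of $T|G_\bullet|$ is represented, for
some $w$ and some $j\ge1$, by a pointed simplicial map
$\Delta^j/\partial\Delta^j\to G_{\bullet,w}$. Let $Q_w$ be its image. The
relations $\sim_r$ are simplicial subsets of $G_{\bullet,w}\times G_{\bullet,w}$
which exhaust it, and $Q_w\times Q_w$ has finitely many non-degenerate
simplices. Hence there is a single $r\ge w$ for which $Q_w\times Q_w$ is
contained in $\sim_r$.

For $u\ge w$, let $Q_{u+1}\subset G_{\bullet,u+1}$ be the image of
$\Theta_{n_u}(Q_u)$ under $\theta_u$. By the definition of the maps $o_u$, the
image of our class in $\pi_*G_{\bullet,u}$ comes from $\pi_*Q_u$. By (c) and
induction, $Q_u\times Q_u$ is contained in $\sim_r$ for $w\le u\le r$. Thus
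every tuple from $Q_r$ is close, and $Q_{r+1}=0$ by (b). This proves the claim.

Now let $G_\bullet$ be any simplicial object of $\A$. Realization of complexes
is exact, so there are fibre sequences
$$|\tau_{\ge1}G_{\bullet,w}|\to|G_{\bullet,w}|\to|\pi_0G_{\bullet,w}|,$$
and the loop space of the first term is $|\Omega G_{\bullet,w}|$. In other
words, the natural square of prespectra
$$\begin{array}{ccc}
|\Omega G_{\bullet,w}|&\longrightarrow&\Omega|G_{\bullet,w}|\\
\downarrow&&\downarrow\\
|\Omega\pi_0G_{\bullet,w}|&\longrightarrow&\Omega|\pi_0G_{\bullet,w}|,
\end{array}$$
whose lower left corner is contractible, is a pullback at each level. Passage
to the associated spectrum preserves pullbacks and realizations, so we get a
fibre sequence
$$|TG_\bullet|\to T|G_\bullet|\to T|\pi_0G_\bullet|.$$
The last term vanishes by the claim, and so $T$ preserves realizations in $\A$.

\subsection{Non-preservation of the sifted colimit}

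Since $T$ vanishes on $\F$, we must show that $T(X)\ne0$. By
Lemma~\ref{lemma:coproducts}(i), the cocontinuous extension of $A\mapsto A_0$
inverts every $A\sqcup B\to A+_NB$, and so every map $(**)$. Thus $X_0$ is its
value at $S^1\times I$, and $\pi_1X_0=k$. It will therefore suffice to prove, for
all $w$ and all $j\ge1$, that if $x\in\pi_jX_w$ is non-zero then so is
$o_w(x)\in\pi_{j+n-1}X_{w+1}$. Here and below $n=n_w$ and $m=m_w$.

For a pointed set $K$ and $0\le s\le n-1$, let $M^s(K)$ be the vector space with
basis the $n$-tuples $v$ of non-base points such that
$$v_1=\dots=v_{s+1}\qquad\text{and}\qquad v_i\ne v_{i+1}\ \text{ for }i\ge s+1.$$
For $s\le n-2$ define $L^s(K)$ in the same way, but require $v_i\ne v_{i+1}$ only
for $i\ge s+2$. These are functors: a pointed map sends a basis element to its
image if that is again a basis element, and otherwise to zero. Then $M^0(K)$
and $M^{n-1}(K)$ are the reduced free vector spaces on $\Theta_n(K)$ and on $K$,
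and there are natural exact sequences
$$0\to M^{s+1}\to L^s\to M^s\to0.$$
For a pointed space $K$ we obtain connecting maps
$\delta:\pi_qM^s(K)\to\pi_{q-1}M^{s+1}(K)$.

The class $o_w(x)$ is the image under $\theta_w$ of the composite
$$S^n\wedge S^{j-1}\xrightarrow{\iota\wedge1}\Theta_n(S^1)\wedge S^{j-1}
\longrightarrow\Theta_n(S^1\wedge S^{j-1})\xrightarrow{\Theta_n(x)}\Theta_n(X_w),$$
in which the middle map sends $(v_i)_i\wedge z$ to $(v_i\wedge z)_i$. Let
$\xi\in\pi_{j+n-1}M^0(X_w)$ be the Hurewicz image of this composite.

We claim that $\delta^{n-1}\xi$ is the Hurewicz image of $x$ in
$\widetilde H_j(X_w;k)$. The formula for the middle map applies equally to $M^s$
and $L^s$, compatibly with the exact sequences, so by naturality we need only
treat the identity map of $S^1$. For $q=n-s\ge2$, consider the $q$-simplex
$(t_1,\dots,t_1,t_2,\dots,t_q)$ of $L^s(S^1)$. Its only non-zero face is the one
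numbered $1$, which is $(t_1,\dots,t_1,t_2,\dots,t_{q-1})$. Thus $\delta^{n-1}$
sends the class of $(t_1,\dots,t_n)$ to the fundamental class of $S^1$, as
claimed. The Hurewicz map of a simplicial vector space is split injective, and so
$$\delta^{n-1}\xi\ne0.$$

We now regard $M^s$ and $L^s$ as functors on $\F$, by applying them to $A_w$.
Because $F$ is sifted, we have $\LL M^s\simeq M^s(X_w)$ and
$\LL L^s\simeq L^s(X_w)$. The close tuples span subfunctors $M^s_c$ and $L^s_c$,
to which the exact sequences restrict, and $U_w=M^0/M^0_c$. All these functors,
as well as $A\mapsto A_{w+1}$, are unchanged by $\rho_{w+1}$.

Suppose that $o_w(x)=0$, so that $\xi$ is killed by the composite
$$\LL M^0\to\LL U_w\to X_{w+1}.$$
By Lemma~\ref{lemma:coproducts}(i), the kernel and cokernel of
$U_w(A)\to A_{w+1}$ are functors of degree at most $1$. By
Lemma~\ref{lemma:bound}, the map $\LL U_w\to X_{w+1}$ is then injective on
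$\pi_q$ for $q>w+1$. Since $j+n-1\ge n>w+1$, the class $\xi$ already vanishes in
$\LL U_w$, and so lifts to some $\xi_c\in\pi_{j+n-1}\LL M^0_c$. Consider
$$\delta^{m-1}\xi_c\in\pi_{j+m}\LL M^{m-1}_c.$$

A basis element of $M^{m-1}_c(B)$ has the form $(a,\dots,a,b_1,\dots,b_m)$,
where $a\ne0$ and $a\sim_wb_i$ for all $i$. If $B$ is a coproduct then
Lemma~\ref{lemma:coproducts}(ii) assigns a set $J$ to each pair $(a,b_i)$. This
set does not depend on $i$, being the least $J$ for which $e_Ja\ne0$. So the
whole tuple is fixed by $e_J$, and comes from a subcoproduct with at most $p_w$
summands. Thus $M^{m-1}_c$ has degree at most $p_w$.

Since $j+m>m=(w+1)p_w$, Lemma~\ref{lemma:bound} gives $\delta^{m-1}\xi_c=0$. But
then $\delta^{n-1}\xi=0$, a contradiction. This proves that $T(X)\ne0$.

\subsection{Non-existence of the colimit in $\K$}

By the preservation properties of $T$, the subcategory $\K$ is closed in $\A$
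under finite limits, filtered colimits, and realizations. It contains all
truncated objects of $\A$, and in particular it contains $\F$.

Suppose that $\F_{/F}\to\K$ had a colimit $Y$. The comparison $X\to Y$ would
induce an equivalence on spaces of maps into any truncated object of $\A$. Since
$\A$ is closed under truncations, $\tau_{\le q}X\to\tau_{\le q}Y$ would be an
equivalence for all $q$, and hence so would $X\to Y$. This is impossible, since
$T(X)\ne0$. Theorem~\ref{thm:main} is now proved, apart from the lemmas.

\subsection{Proof of lemmas}\label{sect:lemmas}

For Lemma~\ref{lemma:coproducts} we construct $B$, with its injections and
projections, by induction on $w$. Put $B_0=\bigoplus_\alpha A_0^\alpha$, and let
$\sim_r$ on $B_0$ consist of $(0,0)$ and the pairs related in some $A^\alpha$.
Given $B_w$ and its relations, $U_w(B)$ is defined, and we form the pushout of
vector spaces
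$$\begin{array}{ccc}
\bigoplus_\alpha U_w(A^\alpha)&\longrightarrow&U_w(B)\\
\downarrow&&\downarrow\\
\bigoplus_\alpha A^\alpha_{w+1}&\longrightarrow&B_{w+1}.
\end{array}$$
The right side defines $\theta_w$. For $r>w$, let $\sim_r$ on $B_{w+1}$ consist of
the pairs related in some $A^\alpha$, together with the pairs
$(\theta_w(v),\theta_w(v'))$ for which $v_i\sim_rv'_i$ for all $i$. Conditions
(a)--(c) hold, the universal property follows inductively from those of the
pushouts, and finiteness is preserved at each step. The top of the square is
split by the projections. So the square is also a pullback, and its two vertical
maps have the same kernel and cokernel. This gives (i).

We prove (ii) by induction on $w$. For $(0,0)$ take $J$ empty, and for a pair
related in $A^\alpha$ take $J=\{\alpha\}$. For $(\theta_w(v),\theta_w(v'))$ take
the union $J$ of the sets $J_i$ assigned to the pairs $(v_i,v'_i)$. This has at
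most $n_wp_w=p_{w+1}$ elements, and $e_J$ fixes all the $v_i$ and $v'_i$. If
$J'\not\supseteq J$ then $e_{J'}$ kills $v_i$ and $v'_i$ for some $i$, and so by
(a) it kills $\theta_w(v)$ and $\theta_w(v')$.

For Lemma~\ref{lemma:bound}, put $d=w+1$ and let
$R:\PP(\F)\to\PP_\Sigma(\F_d)$ be the cocontinuous functor extending $\rho_d$.
Let $\widehat H$ be the extension of $H$ to $\PP_\Sigma(\F_d)$ which preserves
sifted colimits. Since $F$ is sifted, $\LL(H\rho_d)\simeq\widehat H(RF)$.

If $N\ge d$ then $\rho_d(A+_NB)$ is the coproduct of $\rho_dA$ and $\rho_dB$ in
$\F_d$, and so also in $\PP_\Sigma(\F_d)$. In this case $R$ inverts $(**)$. If
$N<d$ then $e<d$. On replacing $A\sqcup B\to A+_NB$ by its mapping cylinder, we
see that $(**)$ is then obtained by attaching cells $C\times\Delta^i$, with
$C\in\F$ and $i\le e+1\le d$. The presheaf $S^1\times I$ is also built from such
cells. Thus $RF$ is built from the initial object by successively attaching cells
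$C\otimes\Delta^i$ with $C\in\F_d$ and $i\le d$.

Carry out these attachments in Quillen's model category. If $Z$ is the object
constructed so far, the next attaching map is a homotopy class of maps
$\partial\Delta^i\to Z(C)$. It is represented by a simplicial map on an iterated
subdivision of $\partial\Delta^i$, and we attach the corresponding subdivision of
$\Delta^i$, which still has dimension $i$. So $RF$ is represented by a simplicial
object $Z_\bullet$ with cells $C^\beta\otimes\Delta^{i_\beta}$, where
$i_\beta\le d$. Here $Z_q$ is the coproduct of one copy of $C^\beta$ for each
$\beta$ and each order-preserving surjection $[q]\to[i_\beta]$, and the
degeneracies act by precomposition on the surjections.

We finish with the counting argument of Dold and Puppe \cite{DP}. The complex
$\widehat H(RF)$ is given by the simplicial vector space $\widehat H(Z_\bullet)$,
and $\widehat H(Z_q)$ is the filtered colimit of the values of $H$ on finite
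subcoproducts of $Z_q$. It is therefore spanned by elements coming from at most
$p$ summands. Each of the corresponding surjections separates at most $d$ of the
$q$ consecutive pairs in $[q]$. If $q>dp$ then some pair is separated by none of
them, and so the element is degenerate. The normalized complex thus vanishes in
degrees above $dp$.

\section{Truncated categories and countable limits}\label{sect:positive}

The counterexample uses homotopy in unbounded degrees, and the absence of
countable limits. Both are unavoidable.

\begin{theorem}\label{thm:positive}
Let $\C$ be an $\infty$-category with pullbacks, filtered colimits, and
realizations, and let $E:\C\to\D$ preserve filtered colimits and realizations.
\begin{enumerate}[(i)]
\item If $\C$ is an $n$-category for some finite $n$, then it has sifted
colimits.
\item For each truncated object $Z\in\D$, the presheaf $\D(E-,Z)$ sends all
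existing sifted colimits to limits. In particular $E$ preserves them if $\D$ is
an $n$-category, or the $\infty$-category of spaces, or that of connective
spectra.
\item If $\C$ has countable limits, then it has sifted colimits and $E$
preserves them.
\end{enumerate}
\end{theorem}

For small $J$, write $\Phi(J)$ for the closure of the representables in $\PP(J)$
under filtered colimits and realizations. Colimits weighted by objects of
$\Phi(J)$ exist in $\C$ and are preserved by $E$. We shall twice use the following
observation. If $G$ is sifted, the images of the maps $A\to G$ from representables
form a directed family with union $G$, and each image is the realization of the
\v Cech nerve, with terms $A\times_G\dots\times_GA$.

\begin{lemma}\label{lemma:truncated}
Let $J$ have pullbacks, and let $G\to Y$ be a map from a sifted presheaf to a
representable one. For each $n$ it factors as $G\to G'\to Y$, where
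$G'\in\Phi(J)$ and $\tau_{\le n}G\simeq\tau_{\le n}G'$.
\end{lemma}

To prove this, pass to $J_{/Y}$, and so assume that $J$ has finite limits and $Y$
is terminal. The colimit in $(*)$ is now filtered, so sifted presheaves are closed
under truncations and under those finite limits which are non-empty. It thus
suffices to show that an $n$-truncated sifted $G$ lies in $\Phi(J)$. We use
induction on $n$, for all such $J$ at once; the case $n=-2$ is trivial. Each
$A\times_G\dots\times_GA$ is sifted, and is $(n-1)$-truncated over the
representable $B=A\times\dots\times A$. It therefore lies in $\Phi(J_{/B})$, and
so in $\Phi(J)$. The observation above completes the induction.

For (i), let $G$ be the colimit of a given sifted diagram in $\PP(\C_0)$, where
$\C_0\subset\C$ is a small full subcategory containing the diagram and closed
under pullbacks. Replacing the diagram by $J=(\C_0)_{/G}\to\C$, we may assume that
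its domain $J$ has pullbacks.

We check that the powers $A^q$ of representables in $\PP(J)$, with $q\ge1$, are
sifted. The colimit in $(*)$ is indexed by a weakly contractible $\infty$-category
$K$ with pushouts. Such colimits commute with finite limits (compare
\cite{Pare,Rezk}), as follows. Fix $a\in K$. The classifying space of
$K_{a/}\times_KK_{b/}$ is a functor of $b$ which inverts all maps, since pushouts
provide adjoints. As $K$ is weakly contractible, this functor is constant at its
colimit. That colimit is the classifying space of $K_{a/}$, a point. Thus
$K_{a/}\to K$ is cofinal, and $K_{a/}$ is filtered since it has finite colimits.

Now consider the weights in $\PP(J)$ for which our diagram has a colimit. They
include $\Phi(J)$ and are closed under filtered colimits and realizations. Since
$\C$ is an $n$-category, membership depends only on the $n$-truncation. By
Lemma~\ref{lemma:truncated} they include the $A^q$, and so by the observation they
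include the terminal weight. This proves (i).

For (ii), let $Y$ be the colimit, and choose $\C_0$ and $G$ as before, with
$Y\in\C_0$. Suppose that $H=\D(E-,Z)$ is $n$-truncated, and factor the cocone as
$G\to G'\to Y$ by Lemma~\ref{lemma:truncated}. Then $G'$ has a colimit $Y'$ in
$\C$, and
$$H(Y')\simeq\mathrm{Map}(G',H)\simeq\mathrm{Map}(G,H).$$
The factorization exhibits $Y$ as a retract of $Y'$ under $G$. So
$H(Y)\to\mathrm{Map}(G,H)$ is a retract of an equivalence, and hence is one. For
spaces and connective spectra, it remains to note that sifted colimits exist and
that equivalences are detected by maps into truncated objects.

For (iii), take a sifted quasi-category $J$ as the domain of the diagram. Each
instance of horn filling in $J$, or of contracting a sphere in a simplicial set of
cospans, involves finitely many simplices. So $J$ is a directed union of countable
sifted quasi-categories, and we may assume it countable. Let $J'$ be its free
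completion under finite coproducts. The cocones in $J$ on a finite family form a
countable and weakly contractible $\infty$-category. By countability the diagram
has a right Kan extension to $J'$, and by contractibility $J\to J'$ is cofinal.
Finally, the terminal presheaf on $J'$ lies in $\PP_\Sigma(J')$, and so in
$\Phi(J')$.

\end{document}
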